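\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bX}{\mathsf{X}}
\newcommand{\bY}{\mathsf{Y}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\de}{\delta}

\begin{document}

\title[Non-holomorphic fibrations and finite quotients]
{Non-holomorphic surface bundles and Lefschetz fibrations that finite quotients \\ do not distinguish}
\author{Claude}
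\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g\geq 3$ and $h\geq 2$ with $g(h-1)\geq 12$, we construct infinitely many homotopy types of genus $g$ surface bundles over the genus $h$ surface which have signature four, admit no complex structure, and whose fundamental groups all have the same finite quotients. We obtain such families also for every signature $4k$ in a range proportional to the Euler characteristic, and among Lefschetz fibrations for all but twelve pairs $g\geq 2$, $h\geq 0$.
\end{abstract}

\maketitle

\section{Introduction}

A surface bundle or a Lefschetz fibration\footnote{Lefschetz fibrations are required to have critical points. Fibers and bases are closed and oriented.} of fiber genus $g\geq 2$ has a symplectic total space, by the theorems of Thurston and Gompf, but this space need not be complex. One would like to know for which fiber genera $g$ and base genera $h$ this happens infinitely often, and how much alike the resulting manifolds can be. For bundles the interesting case is that of non-zero signature $\sigma$. Then $g\geq 3$, $h\geq 2$, and $\sigma$ is divisible by four \cite{Me}.

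Baykur \cite{B} found infinitely many homotopy types of non-complex bundles with $\sigma\neq 0$ for all $g\geq 4$, $h\geq 9$, and for $g=(4n-2)n^2+1$, $n\geq 2$, $3\leq h\leq 8$. Extending work of Korkmaz \cite{K1}, he did the same for Lefschetz fibrations with any $g\geq 2$, $h\geq 0$. Baykur and Korkmaz \cite{BK} later built a bundle of signature four for each
\[
g\geq 15,\ h=2;\qquad g\geq 9,\ h=3;\qquad g\geq 4,\ h=4;\qquad g\geq 3,\ h\geq 5.
\]
They noted that the stabilizations of \cite{B} then give infinite non-complex families in a somewhat smaller range, which starts at $g=16$, $10$, $6$ for $h=2$, $3$, $4$ \cite[Remark 14]{BK}. The members of a family produced by these stabilizations are told apart by the torsion in their first homology.

Here we look for families whose members no finite quotient of the fundamental group can tell apart. By a \emph{twin family} we mean an infinite family of closed oriented $4$-manifolds with the same Euler characteristic and the same non-zero signature, such that
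\begin{itemize}
\item no two members are homotopy equivalent,
\item no member is homotopy equivalent to a complex surface, with either orientation, and
\item the fundamental groups are residually finite and have isomorphic profinite completions.
\end{itemize}
The finite covers of any two members then correspond bijectively, with the same deck groups and, by Poincar\'e duality, the same integral homology groups. Nothing like this exists among closed hyperbolic $3$-manifolds \cite{Liu}. The closest earlier examples we know are the finite families of complex surfaces of signature zero due to Bauer, Catanese and Grunewald \cite{BCG}, and Piwek's infinite families of surface-by-free groups with one profinite completion \cite{Pi}.

We begin the next section with a criterion for two bundles to have the same profinite fundamental group. We then assemble small bundles of non-zero signature whose monodromy is injective, and modify them in a way that changes the monodromy group but none of its finite images (Theorem~\ref{recipe}). This gives twin families of surface bundles (Corollaries~\ref{allsig} and~\ref{sigfour}). For Lefschetz fibrations a shorter argument is available, since vanishing cycles can be used to simplify the fundamental group (Proposition~\ref{LF}). Together these results read as follows.

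\begin{thm}\label{main}
There is a twin family all of whose members are total spaces of

\noindent {\rm (i)} genus $g$ surface bundles over the genus $h$ surface with signature $4$, whenever $g\geq 3$ and $g(h-1)\geq 12$;

\noindent {\rm (ii)} genus $g$ surface bundles over the genus $h$ surface with signature $4k$, whenever $k\geq 1$ and $\lfloor g/3\rfloor (h-1)>3k$;

\noindent {\rm (iii)} genus $g$ Lefschetz fibrations over the genus $h$ surface, whenever $g\geq 6$ and $h\geq 0$, or $g\geq 2$ and $h\geq 3$.
\end{thm}

The Parshin--Arakelov finiteness theorem was shown in \cite{B} to have no symplectic analogue. Theorem~\ref{main} says that fixing the profinite fundamental group as well does not restore finiteness. The range in (i) strictly contains the range in which \cite{BK} provides even one bundle of non-zero signature. The range in (ii) is optimal up to a constant factor, since Kotschick's inequality $2|\sigma|\leq \eu$ \cite{Ko} forces $(g-1)(h-1)\geq 2k$.

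The ideal statement would give a twin family wherever a fibration of non-zero signature exists, and we neither prove nor disprove it. Part (i) leaves out thirteen pairs with $g\geq3$, $h\geq2$: those with $h=2$, $g\leq 11$, those with $h=3$, $g\leq 5$, and $(g,h)=(3,4)$. Part (iii) leaves out the twelve pairs with $2\leq g\leq 5$, $h\leq 2$, where \cite{B} gives infinite families without the profinite condition.

\section{Constructions}

We write $\pi_h=\pi_1(\Sigma_h)$ and $[x,y]=x^{-1}y^{-1}xy$. Normal closures are denoted by $\nc{\,\cdot\,}$, the $d$-th derived subgroup of $G$ by $G^{[d]}$, and the profinite completion by $\widehat G$. The surface $\Sigma_g^1$ has genus $g$ and one boundary component. As suggested in \cite{B}, complex structures can be excluded by a finiteness argument.

\begin{lem}\label{notcomplex}
Let $X_n$ be closed oriented $4$-manifolds with the same $\eu$ and $\sigma$, where $2\eu>3|\sigma|$, and with infinitely many different fundamental groups. Then infinitely many of them are pairwise homotopy inequivalent and not homotopy equivalent to any complex surface. This applies to surface bundles with fixed $g,h\geq 2$ and fixed $\sigma$ whose monodromy groups lie in infinitely many conjugacy classes of subgroups of $\Mod(\Sigma_g)$.
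\end{lem}

\begin{proof}
A complex surface homotopy equivalent to $X_n$ has $c_1^2=2\eu\pm3\sigma>0$, so it is rational or of general type. Such surfaces with given Chern numbers have finitely many diffeomorphism types, by Gieseker's theorem; see \cite{BHPV}. For bundles we have $2|\sigma|\leq\eu$. Moreover, a group has only finitely many normal subgroups for which both the subgroup and the quotient are hyperbolic surface groups \cite{J}, and each of them determines the monodromy group up to conjugacy in the extended mapping class group.
\end{proof}

Gasch\"utz's lemma implies that two epimorphisms from a finitely generated free profinite group onto the same group differ by an automorphism. This is the mechanism behind \cite{Pi}, and we need a version for surface groups.

\begin{lem}\label{profinite}
Let $\varphi,\psi\colon\pi_h\to G$ be homomorphisms with dense image in a profinite group. Suppose that $\varphi_*[\Sigma_h]=\psi_*[\Sigma_h]$ in $H_2(Q;\Z)$ for every finite continuous quotient $Q$ of $G$. Then $\widehat\psi=\widehat\varphi\circ\alpha$ for an automorphism $\alpha$ of $\widehat\pi_h$.

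In particular, two $\Sigma_g$-bundles over $\Sigma_h$, $g\geq 2$, have residually finite fundamental groups with isomorphic profinite completions if, in each finite quotient of $\Mod(\Sigma_g)$, their monodromies have the same image $Q$ and define the same class in $H_2(Q;\Z)$.
\end{lem}

\begin{proof}
Let $E\to Q$ be an epimorphism of finite groups with kernel $N$. Let $\varphi_j\colon\pi_{h+j}\to Q$ be $\varphi$ with $j$ trivial handles added, and let $\nu_\varphi(j)$ be the number of its lifts to $E$. A lift consists of a tuple $x$ of preimages of the first $2h$ generators, whose product of commutators $w(x)$ lies in $N$, and an expression of $w(x)^{-1}$ as a product of $j$ commutators in $N$. By Frobenius' formula,
\[
\nu_\varphi(j)=\sum_{\chi\in\operatorname{Irr}(N)}\Big(\frac{|N|}{\chi(1)}\Big)^{2j-1}\sum_x\chi(w(x))\qquad\text{for all } j\geq 0 .
\]
Livingston \cite{Li} proved that two epimorphisms onto a finite group with the same class in $H_2$ differ by an automorphism once enough trivial handles are added; see also \cite[Section 6]{DT}. So $\nu_\varphi(j)=\nu_\psi(j)$ for large $j$. A finite linear combination of exponentials that vanishes for large $j$ vanishes identically, whence $\nu_\varphi(0)=\nu_\psi(0)$. Sorting lifts by their images and inducting on $|E|$, we see that $\varphi$ and $\psi$ also have the same number of surjective lifts.

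Take $E=\widehat\pi_h/U$ and $Q=G/\widehat\varphi(U)$ for an open normal subgroup $U$. The quotient map is a surjective lift of $\varphi$, so $\psi$ has one too. The inverse limit over $U$ of these non-empty finite sets of lifts gives an epimorphism $\alpha\colon\widehat\pi_h\to\widehat\pi_h$ with $\widehat\varphi\alpha=\widehat\psi$. It is injective because finitely generated profinite groups are Hopfian.

For a bundle $X$, the sequence $1\to\widehat\pi_g\to\widehat{\pi_1(X)}\to\widehat\pi_h\to1$ is exact and $\widehat\pi_g$ has trivial center \cite{An}. Thus $\pi_1(X)$ is residually finite, and its completion is determined by the outer action of $\widehat\pi_h$, which factors through the completion of $\Mod(\Sigma_g)$. Apply the first part to the common closure of the two monodromy groups there.
\end{proof}

Our families will be indexed by the following words. They go back to Higman and Baumslag, and the use of Magnus' theorem in this context is due to Baumslag, Miller and Troeger \cite{BMT}. From now on we use the presentation
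\[
\pi_h=\big\langle a_1,b_1,\dots,a_{h-1},b_{h-1},c,s \ \big|\ [a_1,b_1]\cdots[a_{h-1},b_{h-1}]=[c,s]\big\rangle .
\]

\begin{lem}\label{words}
Let $F$ be a finitely generated free group or a closed oriented surface group, and let $u,v\in F$ not commute. For $n\geq 0$ put
\[
y=u^{-1}vu,\qquad r_n=y^{-1}v^ny\,v^{-n-1},\qquad N_n=\nc{r_n}\leq F .
\]

\noindent{\rm (a)} Each orbit of $\Aut(F)$ on subgroups contains $N_n$ for only finitely many $n$.

\noindent{\rm (b)} Let $\rho\colon\pi_h\to\Mod(\Sigma_g)$ and $\lambda\colon F\to\Mod(\Sigma_g)$ be homomorphisms such that $\lambda(F)$ commutes with $\rho(c)$. Define $\rho_n$ by $\rho_n(s)=\lambda(r_n)\rho(s)$, keeping the other generators unchanged. Suppose that for some $d$ we have $u\in N_0^{[d+1]}$, and $\lambda(N_n^{[d]})\subset\rho_n(\pi_h)$ for all $n\geq 0$. Then the bundles with monodromies $\rho_n$ have isomorphic profinite fundamental groups.
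\end{lem}

\begin{proof}
(a) Two elements of $F$ with the same normal closure are conjugate up to inversion. This is Magnus' theorem for free groups, and is proved in \cite{Bo} for surface groups. So if an automorphism takes $N_n$ to $N_m$, then $r_m^{\pm1}$ is conjugate to $w^nx^{-n-1}$, where $x$ and $w$ are the images of $v$ and $y^{-1}vy$. These are conjugate, and they do not commute because maximal cyclic subgroups of $F$ are malnormal.

Fix a free cocompact action of $F$ on a tree or on the hyperbolic plane, and let $\ell$ be the translation length of $x$ and $w$. Their axes stay within distance $1$ for length at most $C\ell$, where $C$ depends only on the action. Otherwise many of the elements $x^{-i}w^{\pm i}$ would move one point a bounded distance, two of them would coincide, and $x$ and $w$ would have a common power. Hence $w^nx^{-n-1}$ has translation length at least $(2n-C')\ell$, with $C'$ again depending only on the action. As $\ell$ is bounded below, $n$ is bounded in terms of $m$.

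(b) First, $r_n=1$ implies $v=1$ in any finite group. Indeed, $v$ and $y$ have the same order $\mu$. The conjugate elements $v^n$ and $v^{n+1}$ have equal orders, so $n$ and $n+1$ are prime to $\mu$. Thus $y^{-1}vy=v^t$ with $nt\equiv n+1$ and $t^\mu\equiv1 \pmod\mu$. If $\mu>1$, then $t\equiv 1$ modulo its least prime factor, which is absurd.

It follows that in a finite quotient of $\Mod(\Sigma_g)$ all $\lambda(N_n)$ have the same image $N$. Since $r_n\equiv r_0=v^{-1}$ modulo $\nc u$, the image $z$ of $\lambda(r_nr_0^{-1})$ lies in $N^{[d+1]}$. The images of $\rho_n$ and $\rho_0$ both contain $N^{[d]}$, so they are the same group $Q$. The two classifying maps differ only on an annulus about $c$, and their classes differ by that of the torus given by the commuting pair $z,\rho(c)$. This torus class depends homomorphically on $z\in N^{[d]}$, so it vanishes on $N^{[d+1]}$. Now apply Lemma~\ref{profinite}.
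\end{proof}

To use this lemma we need small bundles of non-zero signature whose monodromy groups we understand. We obtain them by gluing bundles over planar surfaces along multitwists, in the spirit of \cite{EKKOS,BK}. Multitwists are written additively, so that $2a-b$ stands for $t_a^2t_b^{-1}$.

\begin{example}[Pieces]\label{pieces}
For primitive $p\in\Z^2$ let $\tau_p(x)=x+\det(p,x)p$. Put $A=\tau_{(1,0)}^2$, $B=\tau_{(0,1)}^2$, $C=\tau_{(1,1)}^2$ and $C'=\tau_{(1,-1)}^2$. Then
\[
ABC=AC'B=-I,\qquad A^2\,C'\,B^2\,C=I .
\]
Modulo $\pm I$, the elements $A,B,C$ are standard peripheral generators of the level two congruence group, whose quotient is a $3$-punctured sphere. The elements $A^2,C',B^2,C$ are those of a subgroup of index two, whose quotient is a $4$-punctured sphere.

Let these matrices act on the marked flat surfaces below. The map $\tau_p^n$ is a positive multitwist about the cores of the cylinders of direction $p$ between the marked points, and its exponents are read off from the shear across each cylinder. Replacing the marked points by holes, we get a relation which says that a product of three or four multitwists, its \emph{factors}, equals a product of powers $\psi_j$ of the boundary twists. One finds $\psi_j$ by capping all holes but one on a torus, or all but two on a sphere. We call these surfaces with their relations \emph{pieces}. The first uses $ABC$ and the others use the four-term relation. The curves denoted by $x$, $a$, $a_i$ vary from factor to factor.

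\begin{itemize}
\item $L$ is the sphere $(\R^2/4\Z^2)/\pm$ with holes $1,2,3,4$ at $(0,0)$, $(2,0)$, $(0,2)$, $(2,2)$. This is the lantern relation. Each factor is a single curve $x$, and the three curves split the holes as $12|34$, $13|24$, $14|23$. All $\psi_j=1$.
\item $L_2$ is the same sphere, with factors $x,x,2x,2x$. The first two split the holes in the same way, and the last two in the remaining two ways. All $\psi_j=2$.
\item $D$ is the same sphere with a fifth hole at $(1,1)$. If $x_{ij}$ denotes a curve enclosing the holes $i$ and $j$, the factors are $x_{12}+x_{34}$, $x_{13}+x_{24}$, $x_{14}$, $x_{23}$, and $\psi=(2,2,2,2,1)$.
\item $T_1$ is the torus $\R^2/(2\Z\times4\Z)$ with a hole at the origin. The factors are $8a,2a,a,a$, and $\psi=1$.
\item $T_4$ is the torus $\R^2/4\Z^2$ with holes $1,2,3,4$ at $(0,0)$, $(0,2)$, $(2,2)$, $(1,3)$. All $\psi_j=1$. The factors, each with the cyclic order of its curves and the holes, are
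\[
\begin{array}{lll}
A^2: & 2a_1+a_2+a_3, & \{1\},a_1,\{2,3\},a_2,\{4\},a_3;\\
B^2: & 2a_1+a_2+a_3, & \{3\},a_1,\{1,2\},a_2,\{4\},a_3;\\
C': & a_1+a_2, & \{2\},a_1,\{1,3,4\},a_2;\\
C: & a_1+a_2, & \{1,3\},a_1,\{2,4\},a_2.
\end{array}
\]
\end{itemize}
Hurwitz moves put the factors in any order without changing these descriptions.

The signature of a relation among Dehn twists is that of the associated achiral Lefschetz fibration over $S^2$. It is additive, it is unaffected by conjugation and by commuting disjoint twists, and it does not depend on how the piece is embedded in a closed surface \cite{EN}. If we cap the holes with disks, each boundary twist contributes $+1$. What remains is a ruled surface blown up once for each twist, or the rational elliptic surface. So $L$, $L_2$, $D$, $T_1$, $T_4$ have signatures $1$, $2$, $3$, $-7$, $-4$.
\end{example}

\begin{example}[Blocks and their gluings]\label{blocks}
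Take two pieces with the same number of factors, and glue their holes in pairs to form a closed surface. Call the resulting curves $\de_j$ the \emph{seams}. Let $M_i$ be the sum of the $i$-th factors of the two pieces and of some multiples of the seams. If the coefficients of each seam add up to $-\psi-\psi'$, where $\psi,\psi'$ belong to its two holes, then $\prod M_i=1$. This defines a bundle over a $3$- or $4$-holed sphere, which we call a \emph{block}.

Two boundary components of blocks can be glued if their multitwists \emph{match}, meaning that one is conjugate to the inverse of the other. Gluing all of them in pairs gives a bundle over a closed surface, described by a graph of blocks. By Novikov additivity its signature is the sum of the signatures of the pieces, since the neighborhoods of the singular fibers for $M$ and $M^{-1}$ cancel.

We shall also want to keep disks fixed. For this, thicken a seam to an annulus containing a marked disk. A twist about the seam may be performed on either boundary curve of the annulus, which leaves the disk on the side of the opposite hole. The relation $\prod M_i=1$ holds relative to the disk if the curve next to each hole receives the total coefficient $-\psi$ of that hole.

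In the tables below, matching multitwists are listed with corresponding curves in the same positions. The last column lists the components of the complement of these curves, which are all planar, by the positions of their boundary curves. A star indicates a marked disk. The list is the same for both multitwists, and this proves that they match, disks included. We call the last component in the list the \emph{window}.

\smallskip
\noindent\emph{Fiber genus three.} We use four kinds of blocks. Primes refer to the second of two equal pieces.
\begin{itemize}
\item $\bU$ consists of $D$ and $T_1$. The seam $\de_1$ joins hole $1$ to $T_1$, the seam $\de_2$ joins holes $2$ and $5$, and $\de_3$ joins holes $3$ and $4$. The disk is on $\de_2$. It lies on the side of hole $2$ in $\bU_1$, and on the side of hole $5$ in $\bU_2,\bU_3$.
\item $\bV$ consists of $L$ and $L'$, joined along $\de_1,\de_2$. The seam $\de_3$ joins $L$ to itself and $\de_4$ joins $L'$ to itself. The separating curve of $L$ occurs in $\bV_1$, and that of $L'$ in $\bV_2$.
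\item $\bW$ and $\bR$ consist of $L$ and $L'$, with $\de_j$ joining the two holes labeled $j$. In $\bW_1$ both $x$ and $x'$ split the holes as $12|34$.
\end{itemize}
In $\bV$, $\bW$ and $\bR$ the disk is on $\de_1$, and lies once on each side of it.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|l}
\hline
\bU_1=x_{12}+x_{34}+a-\de_2-2\de_3 & (255)\,(124)\,(1334)^*\\
\bU_2=-\de_3-\de_1-\de_2+x_{14}+2a & \\ \hline
\bU_3=x_{13}+x_{24}+8a-\de_1-\de_2 & (334)\,(125)^*\,(1245)\\
\bV_1=-\de_1-\de_4-8\de_3+x+x' & \\ \hline
\bU_4=x_{23}+a-\de_1-\de_3 & (223)\,(11344)^*\\
\bV_2=-\de_2-\de_4+x'+x & \\ \hline
\bV_3=x+x'-\de_1-\de_2+6\de_3 & (135)^*\,(145)\,(2234)\\
\bW_1=-\de_1-\de_3+x'+x-6\de_2 & \\ \hline
\end{array}
\]
Say that a multitwist has type $\bK(t)$ if, in a suitable order, its coefficients are $1,1,-1,-1,t$ and its components are $(135)\,(245)\,(1234)^*$. Then $\bK(t)$ matches $\bK(-t)$. The remaining multitwists are as follows, where the block $\bR=\bR(t_1,t_2,t_3)$ requires $t_1+t_2+t_3=-2$.
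\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|cc|l}
 & x & x' & \text{type}\\ \hline
\bW_2=x+x'-\de_1-\de_2-\de_4 & 13|24 & 14|23 & \bK(-1)\\
\bW_3=x+x'-\de_3-\de_4+5\de_2 & 14|23 & 13|24 & \bK(5)\\
\bR_1=x+x'-\de_1-\de_2+t_1\de_4 & 14|23 & 13|24 & \bK(t_1)\\
\bR_2=x+x'-\de_1-\de_3+t_2\de_4 & 12|34 & 14|23 & \bK(t_2)\\
\bR_3=x+x'-\de_2-\de_3+t_3\de_4 & 13|24 & 12|34 & \bK(t_3)\\ \hline
\end{array}
\]
Glue $\bU$, $\bV$, $\bW$ as in the first table. Glue $\bW_2$ and $\bW_3$ to $\bR(1,-5,2)$, glue the latter to $\bR(-2,1,-1)$, and glue the two remaining ends to each other. The base has Euler characteristic $-6$. We get a $\Sigma_3$-bundle over $\Sigma_4$ of signature $3-7+8=4$, with monodromy in $\Mod(\Sigma_3^1)$. We call its graph the \emph{basic graph}.

A connected $k$-fold cover of the basic graph gives base genus $3k+1$ and signature $4k$. We may also cut an edge of type $\bK(\pm1)$ and insert $\bR(-2,1,-1)$ together with the block given by the inverse relation, the two being joined along two edges. This raises the base genus by one and keeps the signature. So signature $4k$ occurs for every base genus $m\geq 3k+1$.

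\smallskip
\noindent\emph{Fiber genus four and five.} The block $\bX$ consists of $T_4$ and $L_2$, with $\de_j$ at the $j$-th hole of $T_4$. The factors of $T_4$ are taken in the order listed above, and $x$ splits the seams as $13|24$ in $\bX_1$ and $\bX_2$. The block $\bY$ consists of $D$ and $D'$, where the labels $2$ and $4$ are interchanged in $D'$, and $\de_j$ joins the holes labeled $j$.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|l}
\hline
\bX_1=2a_1+a_2+a_3+x-\de_1-\de_2-\de_3-\de_4 & (135)\,(238)^*\,(457)\\
\bY_1=-2\de_2-\de_3-\de_4-\de_5+x'_{24}+x_{12}+x'_{13}+x_{34} & \quad(468)\,(1267)^*\\ \hline
\bX_2=2a_1+a_2+a_3+x-\de_1-\de_2-\de_3-\de_4 & (137)^*\,(238)^*\,(457)\\
\bY_2=-2\de_4-\de_3-\de_1-\de_5+x'_{23}+x_{24}+x'_{14}+x_{13} & \quad(468)\,(1256)\\ \hline
\bX_3=a_1+a_2+2x-\de_2-\de_4 & (124)\,(1233455)^{**}\\
\bY_3=-\de_1-\de_2-2\de_3+x'_{12}+x_{14} & \\ \hline
\bX_4=a_1+a_2+2x-\de_1-\de_3 & (1245)\,(123345)^{**}\\
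\bY_4=-\de_2-\de_4-2\de_1+x_{23}+x'_{34} & \\ \hline
\end{array}
\]
Here there are two disks. In $\bX$ they are on $\de_3$ and $\de_4$, and lie on the side of $T_4$ in $\bX_1,\bX_2$ and on the side of $L_2$ otherwise. In $\bY$ one disk is on $\de_1$, on the side of $D$ in $\bY_2,\bY_3$ and of $D'$ in $\bY_4$. The other is on $\de_4$, on the side of $D$ in $\bY_1,\bY_4$ and of $D'$ in $\bY_2$.

Gluing $\bX$ to $\bY$ gives a $\Sigma_4$-bundle over $\Sigma_3$ of signature $-4+2+3+3=4$. The gluing maps preserve the pair of disks. Replacing this pair by a tube therefore gives a $\Sigma_5$-bundle over $\Sigma_3$, also of signature $4$. Its windows are the components that contain the old ones.
\end{example}

We say that the bundles of Example~\ref{blocks} are \emph{assembled from blocks}. The fundamental group $H$ of the base of such a bundle is the fundamental group of a graph of free groups with cyclic edge groups. We now enlarge one vertex group to a fiber product of the kind used by Platonov and Tavgen \cite{PT}.

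Distinguish a block of type $\bW$, $\bR$ or $\bY$. Let $F$ be its vertex group, with boundary loops $m_1,m_2,\dots$. Its monodromy has the form $w\mapsto\lambda(w)\lambda'(w)\zeta(w)$, where the homomorphisms $\lambda,\lambda'$ are supported in the two pieces and $\zeta$ takes values in twists about the seams. Hence it extends from the diagonal to
\[
P=\{(w,w')\in F\times F : w\equiv w' \bmod [F,F]\},\qquad (w,w')\mapsto\lambda(w)\lambda'(w')\zeta(w').
\]
Let $\Gamma\supset H$ be the fundamental group of the graph of groups with $F$ replaced by $P$. The monodromy extends to $\Gamma$. The next lemma is a combination theorem in the manner of Leininger and Reid \cite{LR}, proved with subsurface projections as in \cite{CLM}.

\begin{lem}\label{faithful}
The gluing maps can be chosen so that $\Gamma$ injects into the mapping class group of the closed fiber. In fiber genus three this homomorphism factors through $\Mod(\Sigma_3^1)$, and no essential curve of $\Sigma_3$ has a finite $H$-orbit.
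\end{lem}

\begin{proof}
Assign to the edges $e$ of the Bass--Serre tree of $\Gamma$, equivariantly, their windows $Y_e$. No window is a pair of pants. We make two observations about the edges at one vertex. Neither depends on the gluing maps.

First, $\partial Y_e$ crosses $\partial Y_{e'}$ if $e\neq e'$. At an ordinary vertex the edges are the cosets $w\langle m_i\rangle$, and in each piece different cosets give different directions of twisting. By the tables, one piece contributes a curve to the boundary of every window of the block. It is $D$ for $\bU$, it is $L'$ for $\bV$, and it is $T_4$ for $\bX$, while for $\bW$, $\bR$, $\bY$ both pieces do. Closed geodesics of different directions in a piece cross essentially, which proves the claim. At the distinguished vertex, different cosets give different directions in at least one of the two pieces. This is because $m_i$ has infinite order in $F/[F,F]$, so that $P\cap(\langle m_i\rangle\times\langle m_i\rangle)$ is the edge group.

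Second, the subsurface projections to $Y_e$ of all the $\partial Y_{e'}$ form a finite set. Indeed, $\partial Y_{e'}$ consists of seams and closed geodesics. The part of $Y_e$ in a piece is a neighborhood of finitely many parallel saddle connections, and a geodesic of another direction meets it in arcs dual to these.

Write $d_Y(\cdot,\cdot)$ for the diameter of the union of two projections in the curve graph of $Y$. A pseudo-Anosov map of $Y$ translates this graph by a positive amount \cite{MM}. Compose each gluing map with a high power of a pseudo-Anosov map of its window, chosen to fix the marked disk in genus three. This map commutes with the multitwist. By the second observation we can thus arrange, for any given $\kappa$, that
\[
d_{Y_e}(\partial Y_{e'},\partial Y_{e''})>2\kappa\qquad\text{for all reduced edge paths } e',e,e''.
\]
We take $\kappa$ from Behrstock's inequality \cite{Be}: if $\partial Y$ crosses $\partial Z$ and a multicurve $\mu$ meets both $Y$ and $Z$, then $d_Y(\partial Z,\mu)\leq\kappa$ or $d_Z(\partial Y,\mu)\leq\kappa$. We may assume that the projection of any multicurve has diameter at most $\kappa$.

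Let $Y_1,\dots,Y_j$, $j\geq2$, be the windows along a reduced path. We claim that $\partial Y_1$ crosses $\partial Y_j$ and that $d_{Y_1}(\partial Y_2,\partial Y_j)\leq\kappa$. For $j=2$ this is the first observation. For $j>2$, induction gives $d_{Y_2}(\partial Y_3,\partial Y_j)\leq\kappa$, so $d_{Y_2}(\partial Y_1,\partial Y_j)>\kappa$. Thus $\partial Y_1\cup\partial Y_j$ is not a multicurve, and Behrstock's inequality completes the induction. Distinct edges therefore have distinct windows. So the kernel of the monodromy fixes every edge, and it is trivial because the edge groups inject.

Finally, the geodesics of two directions fill a piece, so a curve with finite orbit under a vertex group is a seam of that block. The gluing of $\bU_1$ to $\bU_2$ takes the three seams of the second block to $x_{12}$, $x_{34}$ and $a$, none of which is a seam of the first.
\end{proof}

We can now give the recipe for twin families. Its second part is based on the commutator trick of Tsuboi and of Burago, Ivanov and Polterovich \cite{BIP}, which was applied to surface bundles in \cite{BK}.

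\begin{thm}\label{recipe}
Let $X$ be a $\Sigma_{g_0}$-bundle over $\Sigma_m$ assembled from blocks. There is a twin family of $\Sigma_g$-bundles over $\Sigma_h$ with signature $\sigma(X)$ in each of the following cases.

\noindent{\rm \textbf{(1)} [Adding a handle]} $h>m$, and either $g=g_0$ or $g>g_0=3$.

\noindent{\rm \textbf{(2)} [Trading base genus for fiber genus]} $g_0=3$ and $g\geq 3d$, where either

{\rm (a)} $d=2$, and an edge at a block $\bW$ or $\bR$ separates $\Sigma_m$ into two parts of genus at most $h-1$, or

{\rm (b)} $d\geq3$ and $m=d(h-1)$.
\end{thm}

\begin{proof}
Choose the gluing maps by Lemma~\ref{faithful}. In each case we define monodromies $\rho_n$ of signature $\sigma(X)$ that satisfy the hypotheses of Lemma~\ref{words}(b), and show that their images lie in infinitely many conjugacy classes. Lemmas~\ref{notcomplex} and~\ref{profinite} then supply a twin family.

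\smallskip
(1) In the distinguished group $F$ take $v=[m_1,m_2]$, and any $u\in\nc v^{[2]}$ that does not commute with $v$. The diagonal and $(r_n,1)$ generate
\[
P_n=\{(w,w') : w\equiv w'\bmod N_n\}\subset P .
\]
So $\Gamma_n=\langle H,(r_n,1)\rangle\subset\Gamma$ is the fundamental group of our graph of groups with $P_n$ in place of $P$. Let $\rho_n$ be the monodromy of $X$ on the first $m$ handles, let $\rho_n(s)=\lambda(r_n)$, and send the other generators to $1$. This is a fiber sum of $X$ with bundles over tori, so the signature is $\sigma(X)$. The image contains $\lambda(N_n)$. It is isomorphic to $\Gamma_n$, also when $g>g_0=3$, since $\Mod(\Sigma_3^1)$ then embeds in $\Mod(\Sigma_g)$.

We claim that only finitely many $\Gamma_n$ lie in any isomorphism class. Suppose that a product $G\times G'$ of non-abelian free groups acts on a tree with cyclic edge stabilizers. No element of $G$ is hyperbolic, since $G'$ would preserve its axis and a non-cyclic group would fix an edge. A finitely generated non-abelian subgroup of $G$ thus fixes a unique vertex. This vertex is fixed by $G'$, hence is the only one that $G'$ fixes, and hence is fixed by $G$.

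Apply this to the normal subgroup $N_n\times N_n$ of $P_n$. As the other vertex groups are free, an isomorphism $\Gamma_n\to\Gamma_{n'}$ takes $P_n$ into a conjugate of $P_{n'}$, and by symmetry onto it. The elements of $P_n$ with non-abelian centralizer are those of $N_n\times1$ and $1\times N_n$, so this pair of subgroups is preserved. Dividing by one of them gives an automorphism of $F$ taking $N_n$ to $N_{n'}$. The claim now follows from Lemma~\ref{words}(a).

\smallskip
(2) Attach copies $Z_0,\dots,Z_{d-1}$ of $\Sigma_3^1$ to a disk with $d$ holes, and embed the result in $\Sigma_g$. Let $\omega$ rotate the copies cyclically, so that $\omega^d$ is the twist about the boundary of the disk. Write $x^{(j)}$ for the copy on $Z_j$ of $x\in\Mod(\Sigma_3^1)$, so that $\omega x^{(j)}\omega^{-1}=x^{(j+1)}$. We compute in $\Mod(\Sigma_3^1)^d\rtimes\Z$, which maps to $\Mod(\Sigma_g)$.

Write the defining relation of $H$ as $E_0\cdots E_{d-1}=1$, where $E_j=\prod_{i=1}^{h-1}[\alpha_{ij},\beta_{ij}]$, and put $c_j=E_0\cdots E_{j-1}$, so that $c_0=c_d=1$. In case (a) we distinguish the given block, let $m_1$ be the loop of the given edge, and arrange $c_1=m_1^{\pm1}$, padding with trivial commutators if necessary. For elements $r_n\in\Mod(\Sigma_3^1)$ specified below, define
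\[
\rho_n(a_i)=\prod_j\alpha_{ij}^{(j)},\quad \rho_n(b_i)=\prod_j\beta_{ij}^{(j)},\quad \rho_n(c)=\prod_jc_j^{(j)},\quad \rho_n(s)=r_n^{(0)}\omega .
\]
Everything supported in $Z_0$ commutes with $\rho_n(c)$. So $[\rho_n(c),\rho_n(s)]=\prod_jE_j^{(j)}$, and $\rho_n$ is a homomorphism.

Let $\theta(x)=s^{-1}xs$, and let $\pi'\subset\pi_h$ be the subgroup of index $d$ that preserves each $Z_j$. It has standard generators $c$, $s^d$ and $\theta^j(a_i),\theta^j(b_i)$ for $0\leq j<d$. Its action $\varphi$ on $Z_0$ sends these to $1$, $r_n$ and $\alpha_{ij},\beta_{ij}$, and its action on $Z_j$ is $\varphi\theta^j$. We have $\varphi\theta^j(c)=c_j$. Up to a trivial summand, the local system $H_1(\Sigma_g;\R)$ is induced from that of $\varphi$. The signature of a bundle is the signature of the first cohomology of this local system \cite{Me}. So $\rho_n$ has the signature of $\varphi$, which is $\sigma(X)$ as in (1).

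By Lemma~\ref{faithful}, a curve with finite $\rho_n(\pi_h)$-orbit can be isotoped off all the $Z_j$. Hence the $Z_j$ are exactly the subsurfaces homeomorphic to $\Sigma_3^1$ that have finite orbit and contain no non-peripheral curve of finite orbit. A mapping class conjugating $\rho_n(\pi_h)$ to $\rho_{n'}(\pi_h)$ must therefore permute them.

\smallskip
\emph{Case} (a). Take for $r_n$ the element $\lambda(r_n)$ of part (1). Then $\varphi(\pi')=\Gamma_n$, so conjugate monodromy groups have isomorphic groups $\Gamma_n$, and there are infinitely many conjugacy classes. Since $\rho_n(\theta(c))=c_1^{(0)}$, the image of $\rho_n$ contains the copy on $Z_0$ of the normal closure of $m_1$ in $\Gamma_n$. This normal closure contains $(w,w)$ for all $w\in N_0$. Taking commutators with $N_n\times1$, we see that it contains $N_n^{[1]}\times1$, as Lemma~\ref{words}(b) requires.

\smallskip
\emph{Case} (b). This time we apply Lemma~\ref{words}(b) to the surface group $H$, acting on $Z_0$. Let $J\subset H$ be generated by the $\alpha_{ij},\beta_{ij}$ with $j\geq2$. It is a non-abelian free group containing $c_2,\dots,c_{d-1}$. Finitely many non-trivial normal subgroups of $J$ intersect non-trivially. So we can choose $v\neq1$ in $J^{[2]}$ that lies in the normal closure of each of $c_2,\dots,c_{d-1}$. Choose $u$, not commuting with $v$, in the $(d+1)$-st derived subgroup of the normal closure of $v$ in $J$. This defines $r_n\in J$ and $N_n\leq H$.

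Let $K=\ker\varphi$ and $I_j=\varphi(\theta^jK)\leq H$ for $1\leq j\leq d-1$. Thus $I_j$ consists of the actions on $Z_0$ of the elements of $\pi'$ that act trivially on $Z_{d-j}$. It is normal and contains $c_j$, so it contains $N_n$ when $j\geq2$. We claim that
\[
I_1=\nc{c_1,r_n}.
\]
Indeed, $\pi'/\nc c=H*\langle s^d\rangle$. So $K$ is normally generated by $c$ and $s^{-d}\tilde r$, where $\tilde r\in\pi'$ is any preimage of the element $r_n$ of the free factor $H$. As $r_n\in\nc{c_{d-1}}$, we can take $\tilde r\in\nc{\theta^{d-1}(c)}$. Then $\theta(\tilde r)\in\nc c\subset K$, because $\theta^d$ is inner on $\pi'$. Hence $\varphi\theta(s^{-d}\tilde r)=r_n^{-1}$, which proves the claim.

So all the $I_j$ contain $N_n$. An iterated commutator of elements of $\theta K,\dots,\theta^{d-1}K$ is mapped by $\rho_n$ to an element supported in $Z_0$. The image of $\rho_n$ therefore contains the copy on $Z_0$ of the $(d-1)$-st term of the lower central series of $N_n$. This term contains $N_n^{[d]}$, so Lemma~\ref{words}(b) applies.

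Suppose that infinitely many of the images are conjugate. Then infinitely many are conjugate by maps that preserve each $Z_j$, and their groups $I_1$ lie in one orbit of $\Aut(H)$. Write $H/\nc{c_1}=\pi_{h-1}*\bar H$, where $\bar H$ is the surface group of genus $(d-1)(h-1)$. The group $J$ embeds in $\bar H$, and $I_1$ lies in the kernel of
\[
H\to\pi_{h-1}*(\bar H/\bar H^{[2]}).
\]
The only essential simple closed curve in this kernel is $c_1$. To see this, note first that an essential simple loop survives in $\bar H/\bar H^{[2]}$, since it is homologically non-trivial in the surface or in a double cover. This settles the curves disjoint from $c_1$. A curve that crosses $c_1$ is cut by it into essential arcs. These become essential simple loops when $c_1$ is collapsed, so the curve gives a cyclically reduced word in the free product.

An automorphism of $H$ relating two of the groups $I_1$ is thus induced by a homeomorphism preserving $c_1$. It preserves the two sides of $c_1$, as their genera differ. So it induces an automorphism of $\bar H$ relating the normal closures of the corresponding $r_n$ in $\bar H$. This contradicts Lemma~\ref{words}(a).
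\end{proof}

\begin{cor}\label{allsig}
If $k\geq1$ and $\lfloor g/3\rfloor(h-1)>3k$, there is a twin family of $\Sigma_g$-bundles over $\Sigma_h$ with signature $4k$.
\end{cor}

\begin{proof}
Put $d=\lfloor g/3\rfloor$. If $d=1$, apply Theorem~\ref{recipe}(1) to a $k$-fold cover of the basic graph. If $d\geq3$, apply part (2b) to a bundle of signature $4k$ and base genus $d(h-1)\geq 3k+1$ from Example~\ref{blocks}.

For $d=2$ we choose the cover more carefully. The basic graph has two separating edges. The one between $\bV$ and $\bW$ cuts the base into parts of Euler characteristics $-3$ and $-3$. The one between the two blocks $\bR$ cuts it into parts of Euler characteristics $-5$ and $-1$. Each side of either edge contains a cycle, and so has a connected double cover. Thus either edge gives $k$-fold covers in the form of a chain: single copies of the sides stand at the two ends, double covers of the sides alternate between them, and the $k$ lifts of the edge are the links.

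For the first edge, the $j$-th link cuts off a surface of Euler characteristic $3-6j$. For the second edge it cuts off one of Euler characteristic $1-6j$, if the chain is started with the appropriate side. Take $j=\lceil k/2\rceil$, using the first edge for odd $k$ and the second for even $k$. The two parts then have genus at most $\lceil(3k+1)/2\rceil\leq h-1$, and part (2a) applies.
\end{proof}

\begin{cor}\label{sigfour}
If $g\geq3$ and $g(h-1)\geq12$, there is a twin family of $\Sigma_g$-bundles over $\Sigma_h$ with signature $4$.
\end{cor}

\begin{proof}
Corollary~\ref{allsig} covers all such pairs except $(4,4)$ and $(5,4)$. For these, apply Theorem~\ref{recipe}(1) to the two bundles over $\Sigma_3$ in Example~\ref{blocks}.
\end{proof}

It remains to treat Lefschetz fibrations. We start from the genus $g$ fibration $Y\to S^2$ of Matsumoto, Cadavid and Korkmaz; see \cite{K1}. With $\gamma=\lfloor g/2\rfloor$, its total space is $\Sigma_\gamma\times S^2$ blown up four times for even $g$ and eight times for odd $g$. It has a section and a non-separating vanishing cycle $b$, and its fiber maps to $\Sigma_\gamma$ with degree two. Killing elements of the fundamental group by twisted fiber sums of this fibration is the method of \cite{K1,K2}.

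\begin{prop}\label{LF}
If $g\geq6$ and $h\geq0$, or $g\geq2$ and $h\geq3$, there is a twin family of genus $g$ Lefschetz fibrations over $\Sigma_h$.
\end{prop}

\begin{proof}
For $n>5$ prime to $5$, let $\Delta_n\subset\SL_2(\Z)$ be generated by $\tau_{(1,0)}$, $\tau_{(0,1)}^5$ and $\tau_{(1,2)}^n$. The first acts on the upper half plane as $z\mapsto z+1$. The isometric circles of the other two lie over $[-\frac25,\frac25]$ and $[\frac12-\frac1{2n},\frac12+\frac1{2n}]$, which are disjoint modulo $1$. So $\Delta_n$ is free on these generators and has exactly three cusps, of widths $1$, $5$ and $n$. In particular the $\Delta_n$ are pairwise non-conjugate in $\operatorname{GL}_2(\Z)$.

The first generator, together with the second for a prime $p\neq5$ or the third for $p=5$, generates $\SL_2(\Z/p^j)$. For different primes these groups have no common non-trivial quotient, so $\Delta_n$ is dense in $\SL_2(\widehat\Z)$. Let the free group $F_3$ act on $\Z^2$ through $\Delta_n$, and for $h\geq3$ let $\pi_h$ act through a fixed epimorphism onto $F_3$. We shall realize the groups
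\[
(\Z^2\rtimes F_3)\times\pi_h\quad\text{for } g\geq6,\qquad\qquad \Z^2\rtimes\pi_h\quad\text{for } g\leq 5,\ h\geq3 .
\]
They are residually finite. Their profinite completions do not depend on $n$, by Gasch\"utz's lemma in the first case, and by Lemma~\ref{profinite} in the second, where all the classes in $H_2$ vanish. They are pairwise non-isomorphic. Indeed, $\Z^2$ is the commutator of the whole group with its largest abelian normal subgroup, and the action on it recovers $\Delta_n$.

Put $G=\Z^2\rtimes F_3$ if $g\geq6$, and $G=\Z^2$ otherwise. We first find a fiber sum of copies of $Y$ with fundamental group $G$. For $g=2,3$ we take $Y$ itself. For $g\geq4$ there is an epimorphism $\pi_\gamma\to G$ that kills a non-separating simple loop. For $g=4,5$ we pinch a handle. For $g\geq 6$ we send one generator of each of three handles to the generators of $F_3$, the dual of the first to the vector $(1,0)$, and the rest to $1$.

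Now $\pi_g/\nc b=\pi_{g-1}*\langle a\rangle$, where $a$ meets $b$ once. The map $\pi_{g-1}\to\pi_\gamma$ has degree two, so its image has index at most two. If the index is two, change $\pi_\gamma\to G$ by an automorphism so that the killed loop lies outside this image. In either case $\pi_{g-1}$ maps onto $G$. Since $G$ has a presentation with boundedly many generators and relators, the kernel of $\pi_g\to G$ is normally generated by $b$ and by elements $aw_1,\dots,aw_q$, where $w_i\in\pi_{g-1}$ and $q\geq 2$ is independent of $n$.

Every path between two distinct points of $\Sigma_{g-1}$ is homotopic to an embedded arc. So $aw_i$ is represented, modulo $b$, by a simple closed curve $z_i$ meeting $b$ once. The twist $t_{z_i}$ acts trivially modulo $z_i$ and takes $b$ to $bz_i^{\pm1}$. Hence the fiber sum of $Y$ with $q$ further copies, twisted by the $t_{z_i}$, has a section and has fundamental group $G$.

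For $g\geq6$ we take the fiber sum of this fibration with $\Sigma_g\times\Sigma_h$. For $g\leq5$, recall that $\operatorname{Sp}_{2g}(\Z)$ acts transitively on the epimorphisms $H_1(\Sigma_g)\to\Z^2$ of a given degree. So the three generators of $\Delta_n$ are induced by mapping classes that fix a disk. We take the fiber sum with the bundle they define through $\pi_h\to F_3$, matching the sections.

In both cases we get the stated fundamental group. If $\ell$ copies of $Y$ were used, the signature is $-4\ell$ or $-8\ell$, and $2\eu+3\sigma=4(g-1)(\ell+2h-2)>0$. As $\ell$ does not depend on $n$, Lemma~\ref{notcomplex} applies.
\end{proof}

Corollaries~\ref{sigfour} and~\ref{allsig} and Proposition~\ref{LF} are the three parts of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{An} M. P. Anderson, \emph{Exactness properties of profinite completion functors}, Topology 13 (1974).

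\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BCG} I. Bauer, F. Catanese and F. Grunewald, \emph{Faithful actions of the absolute Galois group on connected components of moduli spaces}, Invent. Math. 199 (2015).

\bibitem{BMT} G. Baumslag, C. F. Miller III and D. Troeger, \emph{Reflections on the residual finiteness of one-relator groups}, Groups Geom. Dyn. 1 (2007).

\bibitem{B} R. \.{I}. Baykur, \emph{Non-holomorphic surface bundles and Lefschetz fibrations}, arXiv:1111.3417.

\bibitem{BK} R. \.{I}. Baykur and M. Korkmaz, \emph{Geography of surface bundles over surfaces}, arXiv:2302.06702.

\bibitem{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{Bo} O. Bogopolski, \emph{A surface groups analogue of a theorem of Magnus}, Contemp. Math. 372 (2005).

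\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008).

\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

\bibitem{DT} N. Dunfield and W. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. 166 (2006).

\bibitem{EKKOS} H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci and A. Stipsicz, \emph{Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology 41 (2002).

\bibitem{EN} H. Endo and S. Nagami, \emph{Signature of relations in mapping class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{J} F. E. A. Johnson, \emph{A group theoretic analogue of the Parshin--Arakelov rigidity theorem}, Arch. Math. 63 (1994).

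\bibitem{K1} M. Korkmaz, \emph{Noncomplex smooth $4$-manifolds with Lefschetz fibrations}, Int. Math. Res. Not. (2001).

\bibitem{K2} M. Korkmaz, \emph{Lefschetz fibrations and an invariant of finitely presented groups}, Int. Math. Res. Not. (2009).

\bibitem{Ko} D. Kotschick, \emph{Signatures, monopoles and mapping class groups}, Math. Res. Lett. 5 (1998).

\bibitem{LR} C. Leininger and A. Reid, \emph{A combination theorem for Veech subgroups of the mapping class group}, Geom. Funct. Anal. 16 (2006).

\bibitem{Liu} Y. Liu, \emph{Finite-volume hyperbolic $3$-manifolds are almost determined by finite quotient groups}, Invent. Math. 231 (2023).

\bibitem{Li} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985).

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem{Me} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973).

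\bibitem{Pi} P. Piwek, \emph{Lack of profinite rigidity among extensions with free quotient}, arXiv:2311.18079.

\bibitem{PT} V. P. Platonov and O. I. Tavgen, \emph{Grothendieck's problem on profinite completions and representations of groups}, K-Theory 4 (1990).

\end{thebibliography}

\end{document}
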